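\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\F{\mathbb{F}}
\newcommand\Qbar{\overline{\mathbb{Q}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\title[Uniform eventual stability of $x^2+r$]{Uniform eventual stability of $x^2+r$ outside a polylogarithmic set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a number field. We prove that, with at most a power of $\log X$ exceptions among the $r \in K$ of height up to $X$, no iterate of $x^2+r$ has more irreducible factors over $K$ than the second. In particular, every iterate then has at most four factors. The bound four is best possible, and polylogarithmically many exceptions do occur. For the family $x^2+1/c$ over $\Q$, we prove the factorization conjecture of DeMark, Hindes, Jones, Misplon, Stoll, and Stoneman for all but finitely many negative $c$, and their stability conjecture for all but $O((\log\log X)^2)$ integers $|c| \le X$. The main step is an application of Runge's method to multiquadratic covers of the line. Finally, assuming an effective form of Mordell's conjecture whose formal proof has recently been reported, we bound the number of factors uniformly over all $r \in \Q\setminus\{0,-1\}$.
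\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field, let $r \in K$, and let $f(x) = f_r(x) = x^2+r$. Write $f^n$ for the $n$th iterate of $f$, and $k_n$ for the number of irreducible factors of $f^n(x)$ over $K$, counted with multiplicity. The sequence $(k_n)$ is non-decreasing, and $f$ is called \textit{eventually stable} when it is bounded. If $0$ is not periodic, then $k_n$ is the number of Galois orbits on the $n$th level of the tree of preimages of $0$. Eventual stability is therefore a necessary condition for an open image theorem for this tree. We refer to \cite{JL} for its other uses, and to \cite{TZ} for a recent example, with a power map of degree six, in which it fails.

DeMark, Hindes, Jones, Misplon, Stoll, and Stoneman \cite[Question 1.9]{D} ask whether the number of factors can be bounded independently of the polynomial, and whether the bound is $4$ for the polynomials $f_r$ over $\Q$. Eisenstein-type arguments \cite{HJM, JL} give a bound that depends on $r$, and give nothing when $1/r$ is integral. Faltings' theorem deals with any one iterate, as in \cite{CCF, FHI}, but each iterate has its own finite set of exceptions. Further results in this direction assume the $abc$ conjecture and large degree \cite{H2}, or concern the family $x^2+1/c$ over $\Q(i)$ \cite{McD}. In this article we treat all iterates and all parameters together, over an arbitrary number field.

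\begin{definition}
An element $r \in K$ is \textbf{exceptional} if $k_n > k_2$ for some $n$. In that case we write $n(r)$ for the least such $n$.
\end{definition}

If $r$ is not exceptional, then $k_n \le 4$ for all $n$, and the factorization of $f^2$ determines that of every later iterate. Let $H$ denote the absolute multiplicative height, and put $h = \log H$. Our main result is the following.

\begin{theorem} \label{main}
Let $K$ be a number field, and let $\rho$ be the rank over $K$ of the elliptic curve $E : y^2 = s^3-s+1$. As $X \to \infty$:
\begin{enumerate}
\item[(a)] The number of exceptional $r \in K$ with $H(r) \le X$ such that $f_r^3$ has no root in $K$ is $O_K((\log X)^{208})$.
\item[(b)] Every $r \in K$ such that $f_r^3$ has a root in $K$ is exceptional, and the number of these with $H(r) \le X$ is $\asymp_K (\log X)^{\rho/2}$.
\end{enumerate}
In particular, for all but $O_K((\log X)^{\max(208,\,\rho/2)})$ of the $r \in K$ with $H(r) \le X$, every iterate of $x^2+r$ has at most four irreducible factors over $K$.
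\end{theorem}

The bound $4$ cannot be lowered. Indeed $k_2 = 4$ whenever $r = -z^2$ with $z = (1+t^2)^2/(4t(1-t^2))$, and this accounts for a positive power of $X$ parameters. We have not tried to optimize the exponent $208$. Because it is absolute, the theorem gives the exact order of magnitude of the exceptional set whenever $\rho \ge 416$, and hence for every $K$ containing a suitable fixed multiquadratic field.

We can say more about the family $r = 1/c$, $c \in \Z \setminus\{0,-1\}$, studied in \cite{D}. The main conjecture of that paper, \cite[Conjecture 1.7]{D}, is equivalent to the assertion that $1/c$ is exceptional over $\Q$ only for
\begin{equation} \label{five}
c \in \{48,\ -4^2,\ -8^2,\ -24^2,\ -3135^2\}.
\end{equation}
It contains \cite[Conjecture 1.8]{D}, which says that all iterates of $f_{1/c}$ are irreducible if the second is. These conjectures are verified in \cite{D} for $|c| \le 10^9$ and $|c| \le 10^{1000}$ respectively, and the second is proved under various arithmetic conditions on $c$. By Theorem \ref{main}, both hold outside a polylogarithmic set. We prove in addition:

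\begin{theorem} \label{integers}
Let $K = \Q$ and $r = 1/c$ with $c \in \Z\setminus\{0,-1\}$.
\begin{enumerate}
\item[(a)] Conjecture 1.7 of \cite{D} holds for every negative $c$, except possibly for $c = -(s^2-1)^2$ with $s$ in an effectively computable finite set.
\item[(b)] Conjecture 1.8 of \cite{D} holds for all but $O((\log\log X)^2)$ of the $c$ with $|c| \le X$.
\end{enumerate}
\end{theorem}

Both counting results rest on the next theorem, which says that an unexpected factorization has to appear very early. Let $S(r)$ consist of the archimedean places of $K$ and the finite places at which $r$ is not integral.

\begin{theorem} \label{level}
There is an effective absolute constant $C$ such that, for every number field $K$ and every exceptional $r \in K$ with $h(r) \ge 1$,
\[ n(r) \le 16 \log_2 |S(r)| + C . \]
\end{theorem}

For $r = 1/c$, one therefore needs to examine only $O(\log\log |c|)$ iterates, in place of the roughly $\frac12 \log_2 c$ required by \cite[Theorem 1.4]{D}.

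The results above are unconditional. They fall short of a bound valid for every $r$, since we do not prove unconditionally that the set in Theorem \ref{main}(a) is finite. Over $\Q$, this gap is closed by the following form of Mordell's conjecture.

\begin{hypothesis} \label{mordell}
For each $\delta$ there is a constant $C(\delta)$ with the following property. If $F \in \Q[U,V]$ is absolutely irreducible of degree at most $\delta$, has coefficients of logarithmic height at most $\eta$, and defines a curve of geometric genus at least two, then the coordinates of every rational zero of $F$ have logarithmic height at most $C(\delta)(1+\eta)$.
\end{hypothesis}

An explicit version appears as Assumption 1 of \cite{Cub}, where it is reported that a proof in Lean has passed machine checking. We have not examined that proof, so we keep the statement as a hypothesis. It is used only in the next theorem.

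\begin{theorem} \label{conditional}
Let $K = \Q$ and assume Hypothesis \ref{mordell}. Then there is a constant $\kappa$ such that $k_n \le \kappa$ for all $n$ and all $r \in \Q \setminus\{0,-1\}$. Moreover, for all but finitely many $r$ we have $k_n \le 4$ for all $n$, and Conjecture 1.7 of \cite{D} holds for all but finitely many $c$.
\end{theorem}

We end the introduction by describing the method. Suppose that $f^{n-1}$ is irreducible and $f^n$ is not. Taking a norm to $K$ shows that $f^n(0)$ is a square; this criterion and a one-step refinement of it are the tools of \cite{D, J1, J2}. We stop the norm at an intermediate level $j$, and obtain a square root of $f^{n-j}(0)-\beta$ in $K(\beta)$ for each root $\beta$ of $f^j$. This gives an $S(r)$-integral point on a curve whose points at infinity are the two-colorings of these roots. The Galois group preserves the tree, so it has doubly exponentially many orbits on colorings. Runge's method then applies once $2^j$ is of size $\log|S(r)|$, and it yields Theorem \ref{level}. The uniform version of Runge's method is due to Bombieri \cite{Bom}, and its use on coverings of superelliptic curves was developed by Levin \cite{Lev}. We prove from scratch the quantitative form that we need.

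It remains to count the parameters for each $n$. For large $n$ we apply the determinant method, in the form of \cite{CCDN, PS}, to the same multiquadratic covers, now viewed over the parameter line. For very small $n$ we combine a $2$-descent with the quantitative Mordell theorem of Yu, Yuan, and Zhou \cite{YYZ}. Implied constants are absolute unless a dependence is indicated.

\section{The factors of $f_r^2(x)$ and the case $n(r)=3$} \label{factors}

We first record the norm argument. Part (3) below is the familiar criterion of \cite[Proposition 4.2]{J1}.

\begin{lemma} \label{norm}
Let $K$ be any field of characteristic zero, let $r\in K$, and let $g \in K[x]$ be monic. Suppose that $g\circ f^{l-1}$ is irreducible and $g \circ f^l$ is reducible, where $l \ge 1$.
\begin{enumerate}
\item For each root $\gamma$ of $g \circ f^{l-1}$, the element $\gamma - r$ is a square in $K(\gamma)$.
\item For $2 \le k \le l$ and each root $\beta$ of $g \circ f^{l-k}$, the element $f^k(0)-\beta$ is a square in $K(\beta)$.
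\item The element $g(f^l(0))$ is a square in $K$, unless $l = 1$ and $\deg g$ is odd, in which case its negative is a square.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is Capelli's lemma, and (3) follows by taking the norm to $K$. For (2), choose $\gamma$ with $f^{k-1}(\gamma) = \beta$. Its minimal polynomial over $K(\beta)$ is $f^{k-1}(x)-\beta$, which has even degree. Hence the norm of $\gamma - r$ to $K(\beta)$ is $f^{k-1}(r)-\beta = f^k(0)-\beta$.
\end{proof}

When the polynomial $g$ in the lemma is a factor of $f^j$, we say that $g$ \textit{splits at level} $j+l$. If $r$ is exceptional, then some irreducible factor of $f^2$ splits at level $n(r)$. The degree of this factor is $1$, $2$, or $4$.

We shall use some standard facts about $G_n(r) = f_r^n(0)$. This polynomial is monic of degree $2^{n-1}$, and $G_n' \equiv 1 \bmod 2$, so its roots are simple. Comparing degrees shows that at one of these roots the point $0$ has exact period $n$. The polynomial $f_r^j(x)$ is separable unless $G_i(r) = 0$ for some $1 \le i \le j$. If $0$ is periodic, then $r$ is an algebraic integer, and all conjugates of all the $G_i(r)$ have modulus at most $2$. In particular $0$ is not periodic when $h(r) \ge 1$. Finally, for $k \ge 1$ and any root $\beta$ of an iterate of $f$,
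\begin{equation} \label{heights}
\bigl| h(f^k(0)) - 2^{k-1}h(r) \bigr| \le 2^{k-1}\log 2, \qquad h(\beta) \le h(r)+\log 2 .
\end{equation}
Indeed, at a finite place $\max(1,|G_k(r)|) = \max(1,|r|)^{2^{k-1}}$. At an archimedean place, induction gives $|G_k(r)| \le (2\max(1,|r|))^{2^{k-1}}$, and also $|G_k(r)| \ge 2(|r|/2)^{2^{k-1}}$ if $|r| \ge 2$. The bound for $\beta$ holds because $|f(x)| > |x|$ once $|x|$ exceeds $\max(1,|r|)$ at a finite place, or twice this at an archimedean one.

The factors of $f^2$ fall into four families, each with a parameter $z$:
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c}
 & r = R(z) & g_z(x) \\ \hline
\mathrm{I} & z & (x^2+z)^2+z \\
\mathrm{II} & -z^2 & x^2-z^2+z \\
\mathrm{III} & -\frac{1}{(z^2-1)^2} & x+\frac{z}{z^2-1} \\
\mathrm{IV} & \frac{1}{4z^2(z^2-1)} & \bigl(x+\frac{1}{2z}\bigr)^2+\frac{1}{4(z^2-1)}
\end{array}
\]

\begin{lemma} \label{families}
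Let $K$ be a field of characteristic zero, let $r \in K\setminus\{0,-1\}$, and let $g \in K[x]$ be a monic factor of $f_r^2$ of degree $1$, $2$, or $4$. Then $r = R(z)$ and $g = g_z$ for some $z \in K$. The family is {\rm I} if $g$ is quartic, {\rm II} if $g$ is quadratic and even, {\rm III} if $g$ is linear, and {\rm IV} otherwise.
\end{lemma}

\begin{proof}
The quartic case is clear. An even quadratic factor has the form $f(x)+z$ with $f(-z) = 0$. If $g = x-\beta$, put $\alpha = f(\beta)$ and $z = -\beta/\alpha$. Then $r = -\alpha^2$ and $\beta^2 = \alpha^2+\alpha$, so $\alpha = 1/(z^2-1)$. Finally let $g = x^2+ax+b$ with $a \ne 0$. Then $g(x)$ and $g(-x)$ are coprime, so their product is $f^2$. This gives $b = r+a^2/2$ and $b^2 = r^2+r$, whence $r(1-a^2) = a^4/4$. Take $z = 1/a$.
\end{proof}

Fix one of the families and an integer $n \ge 3$, and set
\[ F_n(z) = g_z\bigl(G_{n-2}(R(z))\bigr). \]
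In families I and II let $P_n = F_n$, a monic polynomial in $\Z[z]$ of degree $2^{n-1}$. In families III and IV let $P_n = R^{-2^{n-3}\deg g_z}F_n$. Note that $c^{2^{k-1}}G_k(1/c)$ is a monic polynomial in $c$ of degree $2^{k-1}-1$ with constant term $1$. From this we read off that $P_n \in \Z[z]$, and that:
\begin{itemize}
\item in family III, $P_n$ has degree $2^{n-1}-1$ and leading coefficient $\pm1$, and $P_n \equiv 1 \bmod (z^2-1)$;
\item in family IV, $P_n$ has degree $2^n-2$ and leading coefficient a power of $2$, and $P_n \equiv 1 \bmod z(z^2-1)$.
\end{itemize}
The ratio $P_n/F_n$ is a square in $\Q(z)$ if $n \ge 4$, and also if $n=3$ in family IV.

\begin{lemma} \label{simple}
In each family the following hold.
\begin{enumerate}
\item The polynomial $P_n$ is separable. It has a root $z_0$ such that $0$ has exact period $n$ under $f_{R(z_0)}$.
\item For all $i \ge 0$, the polynomial $g_z \circ f_{R(z)}^i$ is irreducible over $\Qbar(z)$.
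\end{enumerate}
\end{lemma}

\begin{proof}
No root of $P_n$ is a pole of $R$, and away from these poles $F_n$ divides $G_n \circ R$. So a root of $P_n$ is simple unless it is a critical point of $R$. The latter can happen only at $z = 0$ in family II and, for even $n$, at $z=0$ in family III and at $2z^2 = 1$ in family IV. At these points $G_{n-2}\circ R$ vanishes to order two and $g_z(0)$ vanishes to order one, so the root is again simple.

Now let $0$ have exact period $n$ under $f_{r_0}$. Then $G_{n-2}(r_0)$ is a root of $f_{r_0}^2$, and hence of a factor over $\Qbar$ of each of the four shapes. Lemma \ref{families} provides $z_0$.

For (2), one sees directly that $g_z$ is irreducible over $\Qbar(z)$: it is Eisenstein in families I and II, and has discriminant $-1/(z^2-1)$ in family IV. By (1), no $\pm F_n$ is a square in $\Qbar(z)$. The claim follows from Lemma \ref{norm}(3).
\end{proof}

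\begin{proposition} \label{third}
Let $K$ be a number field. There are only finitely many $r \in K$ such that $k_3 > k_2$ and $f_r^3$ has no root in $K$. Moreover, part {\rm (b)} of Theorem \ref{main} holds.
\end{proposition}

\begin{proof}
Let $r \neq 0,-1$, and suppose that $g_z$ splits at level $3$.

In family I, Lemma \ref{norm}(2), applied to $g = f$, gives $r^2+r-\sqrt{-r} = (a+b\sqrt{-r})^2$ with $a,b \in K$. Here $2ab=-1$. Putting $w = 2a$ we find $w^2r^2+(w^2+1)r-w^4/4 = 0$, so $w^6+w^4+2w^2+1$ is a square.

In family II we have $g_z\circ f = (x^2+wx+b)(x^2-wx+b)$ with $w,b \in K$. Eliminating $b$ gives $(1-w^2)z^2-z+w^4/4 = 0$, so $w^6-w^4+1$ is a square.

In family IV, Lemma \ref{norm}(3) shows that $P_3(z)$ is a square.

These three sextics are separable, so by Faltings' theorem they account for finitely many $r$. In family III, the polynomial $f^3$ has a root in $K$.

Conversely, if $f^3(\gamma) = 0$ with $\gamma \in K$, then $x - f(\gamma)$ splits at level $3$. By Lemma \ref{families}, apart from finitely many cases such pairs $(r,\gamma)$ are exactly those of the form
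\begin{equation} \label{Eparam}
r = -\frac{1}{(s^2-1)^2}, \qquad \gamma = \frac{y}{s^2-1}, \qquad (s,y) \in E(K).
\end{equation}
Since $r$ is a non-constant function on $E$, the count in (b) is N\'eron's estimate for the number of points of bounded height in $E(K)$.
\end{proof}

\section{Runge's method and the proof of Theorem \ref{level}} \label{runge}

The important feature of the next proposition is that the bound is linear in the height of $\beta$, and only singly exponential in its degree.

\begin{proposition} \label{rungeprop}
Let $S$ be a finite set of places of a number field $K$, containing the archimedean ones, and let $x \in K$ be an $S$-integer. Let $B$ be the set of roots of an irreducible polynomial over $K$ of degree $D \ge 2$. Suppose that $x - \beta$ is a square in $K(\beta)$ for $\beta \in B$, and that $\Gal(\overline K/K) \times \{\pm1\}$ has more than $|S|$ orbits on $\{\pm1\}^B$. Then
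\[ h(x) \ll D^3\, 8^D (1+h(\beta)). \]
\end{proposition}

\begin{proof}
We may assume $x \neq 0$. Choose square roots $y_\beta \in K(\beta)$ of $x-\beta$ that are conjugate to one another. Put $L = K(B,\sqrt{x})$, $t = 1/x$, and $e_\beta = y_\beta/\sqrt{x}$, so that $e_\beta^2 = 1-\beta t$.

Normalize the absolute values of $L$ to extend the usual ones on $\Q$, and let $n_v = [L_v:\Q_v]/[L:\Q]$. Let $b_v = \max(1, \max_{\beta} |\beta|_v)$. Set $\Lambda_v = 2Db_v$ if $v$ is archimedean, and $\Lambda_v = b_v/|4|_v$ otherwise. Then
\begin{equation} \label{Lambda}
\sum_v n_v \log \Lambda_v \ll D(1+h(\beta)).
\end{equation}
Let $\sqrt{1-\beta T}$ denote the binomial series, and for $I \subseteq B$ put
\[ \rho_I(T) = \prod_{\beta \notin I} \sqrt{1-\beta T}, \qquad e_I = \prod_{\beta \in I} e_\beta . \]
The coefficient of $T^i$ in $\rho_I$ has absolute value at most $\Lambda_v^i$ at a finite place, and at most $(\Lambda_v/2)^i$ at an archimedean one.

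Call $v$ \textit{close} if $|t|_v \Lambda_v < 1$. Such a place lies over $S$, and the series above converge in $L_v$ at $T = t$. So there is a sign vector $\eps(v) \in \{\pm1\}^B$ with $e_\beta = \eps_\beta(v)\sqrt{1-\beta t}$ in $L_v$. For $\sigma \in \Gal(L/K)$ we have $\eps_{\sigma\beta}(\sigma v) = \pm\eps_\beta(v)$, where the sign is $\sigma\sqrt{x}/\sqrt{x}$ and does not depend on $\beta$. The vectors $\eps(v)$ therefore lie in at most $|S|$ orbits, and by hypothesis some sign vector does not occur. We make no further use of the Galois action. After changing the signs of some of the $e_\beta$, we may assume that the missing vector is $(1,\dots,1)$. Then at every close place
\begin{equation} \label{vanish}
\sum_{I \subseteq B} \rho_I(t)\, e_I = \prod_{\beta \in B}\bigl(e_\beta + \sqrt{1-\beta t}\bigr) = 0 .
\end{equation}

Let $M = D2^D$. We choose a non-zero $q \in L[T]$ and polynomials $p_I \in L[T]$, all of degree at most $M$, such that
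\[ q\rho_I \equiv p_I \bmod T^{M+D+1} \qquad \text{for all } I \subseteq B. \]
This imposes $M$ homogeneous linear conditions on the $M+1$ coefficients of $q$. By Cramer's rule there is a solution whose non-zero coordinates are, up to sign, minors of the system. For this solution the coefficients of $q$ and of the $p_I$ are bounded by $\Lambda_v^{O(M^2)}$ at every place. Here and below, combinatorial factors are absorbed because $\Lambda_v \ge 2$ at archimedean places.

Put $\phi = \sum_I p_I(t)e_I \in L$. At every place,
\[ |\phi|_v \le \Lambda_v^{O(M^2)}\max(1,|t|_v)^{M+D}. \]
At a close place, \eqref{vanish} gives $\phi = \sum_I (p_I-q\rho_I)(t)\,e_I$, so $|\phi|_v \le \Lambda_v^{O(M^2)}|t|_v^{M+D+1}$. At any other place $\min(1,|t|_v) \ge \Lambda_v^{-1}$. Thus for all $v$,
\[ |\phi|_v \le \Lambda_v^{O(M^2)} \max(1,|t|_v)^{M+D}\min(1,|t|_v)^{M+D+1}. \]
If $\phi \ne 0$, then the product formula and \eqref{Lambda} give $h(t) \ll M^2D(1+h(\beta))$, which is more than we need.

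If $\phi = 0$, then $t$ is a root of the polynomial
\[ \Pi(T) = \prod_{\eps \in \{\pm1\}^B} \ \sum_{I \subseteq B} p_I(T) \prod_{\beta \in I}\eps_\beta\sqrt{1-\beta T} \ \in L[T]. \]
The elements of $B$ are distinct and non-zero, so the $2^D$ products of square roots are linearly independent over $L(T)$. Since $p_B = q \ne 0$, it follows that $\Pi \ne 0$. The coefficients of $\Pi$ are bounded by $\Lambda_v^{O(2^DM^2)}$. A root of a polynomial has height at most that of the polynomial plus $\log 2$, and so $h(t) \ll 2^DM^2D(1+h(\beta))$. As $h(x)=h(t)$, the proposition follows.
\end{proof}

\begin{lemma} \label{orbits}
If a $2$-group $\Gamma$ acts on a set $B$ of size $D = 2^i \ge 4$, then $\Gamma \times\{\pm1\}$ has at least $3^{D/4}$ orbits on $\{\pm1\}^B$.
\end{lemma}

\begin{proof}
We may replace $\Gamma$ by a Sylow $2$-subgroup of the symmetric group, which is the automorphism group of a binary tree with leaf set $B$. Let $o_i$ be the number of its orbits on $\{\pm1\}^B$. An orbit is given by an unordered pair of orbits for the two halves of the tree. Thus $o_0 = 2$ and $o_{i+1} = o_i(o_i+1)/2$. Hence $o_2/2 = 3$ and $o_{i+1}/2 \ge (o_i/2)^2$. Passing to $\Gamma\times\{\pm1\}$ at most halves the number of orbits.
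\end{proof}

\begin{proof}[Proof of Theorem \ref{level}]
Write $n = n(r)$ and $S = S(r)$, and let $g$ be a factor of $f^2$ that splits at level $n$. Let $D \ge 4$ be the least power of $2$ with $3^{D/4} > |S|$. Define $j \ge 2$ by $\deg (g\circ f^{j-2}) = D$, so that $2^j \le 4D$.

If $n \le j+1$, then $2^n \le 8D$. Otherwise $g \circ f^{j-2}$ is irreducible, and its Galois group is a $2$-group. By Lemmas \ref{norm}(2) and \ref{orbits}, Proposition \ref{rungeprop} applies to its roots and to the $S$-integer $x = f^{n-j}(0)$. With \eqref{heights}, this gives
\[ 2^{n-j-1}(h(r)-\log 2) \ll D^3\,8^D(1+h(r)). \]
Since $h(r) \ge 1$, in both cases $2^n \ll D^4 8^D$. Either $D = 4$ or $3^{D/8} \le |S|$. Because $D^48^D \ll 9^D$, we conclude that $2^n \ll |S|^{16}$.
\end{proof}

\section{Proof of Theorem \ref{main}} \label{count}

In this section $K$ is a fixed number field. We give two bounds for the number of $r$ with a given value of $n(r)$. They use the following theorems.

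\begin{theorem}[{\cite[Theorem 1.3]{YYZ}}] \label{yyz}
Let $C$ be a smooth projective geometrically connected curve of genus $\mathsf g \ge 2$ over $K$, with Jacobian $J$. Then
\[ \#C(K) \le 10^{13}\mathsf g^8 \Bigl(1+\frac{3\log \mathsf g}{\mathsf g}\Bigr)^{\rank J(K)}. \]
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.8]{PS}}] \label{ps}
An integral curve of degree $\delta$ in $\mathbb P^2_K$ has $O_K(\delta^4 T^{2[K:\Q]/\delta})$ points over $K$ with $H \le T$.
\end{theorem}

\subsection{The case of small $n$}

\begin{proposition} \label{small}
For $n \ge 4$, there are at most $\exp(O_K(n^2))$ exceptional $r \in K$ with $n(r) = n$.
\end{proposition}

\begin{proof}
By Lemmas \ref{norm}(3) and \ref{families}, such an $r \ne 0,-1$ comes from a $K$-point on the curve $C_n : y^2 = P_n(z)$ of one of the four families. By Lemma \ref{simple}, the genus of $C_n$ is at least $3$ and is $\asymp 2^n$. In view of Theorem \ref{yyz}, it is enough to show that its Jacobian $J$ satisfies
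\begin{equation} \label{rankbound}
\rank J(K) \ll_K n2^n .
\end{equation}

Let $A = K[z]/(P_n)$, a product of number fields $A_i$, and let $\theta$ be the class of $z$. It is integral over $\Z[1/2]$. Let $\Delta$ be the odd part of $|N_{A/\Q}P_n'(\theta)|$. We claim that $\log \Delta \ll_K n2^n$.

Let $z_0$ be a root of $P_n$ and put $r_0 = R(z_0)$. Then $G_n(r_0) = 0$, so $z_0$ and $G_{n-2}(r_0)$ have bounded height. The recursion $G_{i+1}' = 2G_iG_i'+1$ shows that $G_{n-2}'(r_0)$ is an algebraic integer whose conjugates have modulus at most $4^n$. By the chain rule, $h(F_n'(z_0)) \ll n$. In families III and IV, the congruences for $P_n$ in Section \ref{factors} show that $R(z_0)$ is a unit away from $2$. So in all four families $P_n'(z_0)/F_n'(z_0)$ is a unit away from $2$, and the claim follows.

Away from $2$, the different of $A_i/K$ divides $P_n'(\theta)$. The exponent of $2$ in the discriminant of a number field of degree $d$ is at most $d(1+\log_2 d)$. Hence the logarithms of the absolute discriminants of the $A_i$ have sum $O_K(n2^n)$. By Minkowski's bound, the same is true of the logarithms of their class numbers. The set $\Sigma$ of primes of $A$ dividing $2P_n'(\theta)$ also has $O_K(n2^n)$ elements. With Dirichlet's unit theorem, it follows that
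\[ A(\Sigma,2) = \{\xi \in A^\times/A^{\times2} : v_{\mathfrak P}(\xi) \text{ is even for all } \mathfrak P \notin \Sigma\} \]
has dimension $O_K(n2^n)$ over $\F_2$.

The curve $C_n$ has a rational point, with $z = 0$ in families I and II and with $z = 1$ in the others. So each element of $J(K)$ is represented by a $K$-rational divisor $\sum m_Q Q$ of degree zero that avoids $y = 0$ and $z = \infty$. The assignment
\[ \sum m_Q Q \longmapsto \xi = \prod (z(Q)-\theta)^{m_Q} \]
induces a homomorphism $J(K)/2J(K) \to A^\times/A^{\times2}K^\times$ whose kernel has order at most two; see \cite{PSch} or \cite[Sections 4 and 5]{S2}.

Let $\mathfrak a$ be the fractional ideal $\prod (1,z(Q))^{m_Q}$ of $K$. We check that $v_{\mathfrak P}(\xi\mathfrak a^{-1})$ is even for $\mathfrak P \notin \Sigma$. Decompose the divisor into closed points $(z,y)$ over the completion of $A$ at $\mathfrak P$, and let $v$ be the normalized valuation on the residue field of one of them. If $v(z) < 0$, then $v(z-\theta) = v(z)$. If $v(z) \ge 0$, then, as $P_n'(\theta)$ is a unit, $v(z-\theta)$ is either $0$ or equal to $v(P_n(z)) = 2v(y)$. Taking norms proves the assertion. When $\mathfrak a$ is principal, $\xi$ therefore lies in $A(\Sigma,2)$ after scaling by an element of $K^\times$. Since the class group of $K$ is finite, \eqref{rankbound} follows.
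\end{proof}

\subsection{The case of large $n$}

\begin{proposition} \label{large}
Let $D \ge 4$ be a power of $2$ with $16D \le 2^n$, and let $\ell \ge 1$. The number of exceptional $r \in K$ with $n(r) = n$ and $h(r) \le \ell$ is
\[ \ll_K 2^{4(D+n)}\exp\bigl(O_K(D\,2^{n-D}\ell)\bigr). \]
\end{proposition}

\begin{proof}
Fix one of the four families. Define $j$ by $2^{j-2}\deg g_z = D$, so that $2 \le j \le n-2$. We first regard $z$ as a variable. Let $B$ be the set of roots of $g_z\circ f_{R(z)}^{j-2}$, let $\mathcal L = \Qbar(z,B)$, and put $x = G_{n-j}(R(z))$. Consider
\[ \Psi(z,Y) = \prod_{\eps \in \{\pm1\}^B}\Bigl(Y - \sum_{\beta \in B}\eps_\beta\sqrt{x-\beta}\Bigr). \]
This is a polynomial over $\Z$ in $Y$, $x$, and the coefficients of $g_z\circ f_{R(z)}^{j-2}$. In particular it lies in $\Q(z)[Y]$.

We claim that $\Psi$ is irreducible over $\mathcal L$. Take $z_0$ as in Lemma \ref{simple}(1). Since $j<n$, the polynomial $f_{R(z_0)}^j$ is separable, so $z_0$ is unramified in $\mathcal L$. At a place above $z_0$ all the functions $x-\beta$ are regular, and their product $F_n$ has a simple zero. Thus one of them has a simple zero and the others are units. By Lemma \ref{simple}(2) the elements of $B$ are conjugate over $\Qbar(z)$, so each $\beta$ is singled out in this way by some place. The functions $x-\beta$ are therefore independent modulo squares in $\mathcal L$. Hence the $2^D$ roots of $\Psi$ are distinct and conjugate over $\mathcal L$, as claimed.

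The functions $x-\beta$ have poles only over the poles of $R$, of which there are at most three. Measured on the $z$-line, these poles have order $O(2^n)$. After clearing denominators, $\Psi = 0$ is thus an absolutely irreducible plane curve whose degree $\delta$ satisfies
\[ 2^D \le \delta \ll 2^{D+n}. \]

Now let $z \in K$, with $h(R(z)) \le \ell$, be such that $g_z$ splits at level $n$. By Lemma \ref{norm}(2), the specialized elements $x-\beta$ have conjugate square roots $y_\beta \in K(\beta)$. Their sum $Y$ lies in $K$, and $\Psi(z,Y) = 0$. We have $h(z) \ll \ell$, and \eqref{heights} gives $h(Y) \ll D2^n\ell$. The result follows from Theorem \ref{ps}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{third} and Northcott's theorem, it remains to count the exceptional $r$ with $n(r) \ge 4$ and $1 \le h(r) \le \ell$, where $\ell = \log X$ is large. For such $r$ we have $|S(r)| \ll_K \ell$. Theorem \ref{level} therefore restricts $n = n(r)$ to the range $2^n \ll_K \ell^{16}$.

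Let $D$ be the least power of $2$ with $2^D \ge \ell^{18}$. Then $2^D < \ell^{36}$ and $D \ll \log \ell$. The values of $n$ with $2^n < 16D$ are $O(\log\log \ell)$. By Proposition \ref{small}, they contribute at most $\exp(O_K((\log\log\ell)^2)) \ll_K \ell$ parameters. For the other values of $n$ we have $D2^{n-D}\ell \ll_K 1$. By Proposition \ref{large}, they contribute
\[ \ll_K \sum_{2^n \ll_K \ell^{16}} 2^{4(D+n)} \ll_K \ell^{4(36+16)} = \ell^{208}. \qedhere \]
\end{proof}

\section{Applications to the family $x^2+1/c$} \label{family}

In this section we prove Theorem \ref{integers}. Throughout, $K = \Q$ and $r = 1/c$ with $c \in \Z\setminus\{0,-1\}$.

\subsection{The case of $c$ negative}

As in \cite{S1} and \cite{D}, we reduce modulo primes at which the critical orbit is short. Lemma \ref{norm}(2) lets us exploit such primes in the fields generated by the first few preimages of $0$, and not only in $\Q$. We begin with a congruence that comes from the primes at which $f$ reduces to a Chebyshev polynomial.

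\begin{lemma} \label{cheb}
If $n \ge 2$ and $k_n > k_{n-1}$, then $c \equiv 0$ or $-1 \bmod 2^{n+1}$.
\end{lemma}

\begin{proof}
Let $p$ be a prime dividing $2c+1$, so that $f \equiv x^2-2 \bmod p$. The roots of $f^i$ modulo $p$ are the $2^i$ distinct elements $\zeta+\zeta^{-1}$ with $\zeta$ of order $2^{i+2}$. So the degree over $\Q_p$ of any root of $f^i$ is the order of $p$ in the cyclic group $(\Z/2^{i+2})^\times/\{\pm1\}$.

By hypothesis there is a root $\gamma$ of $f^n$ with $\Q(\gamma) = \Q(f(\gamma))$. Hence the orders for $i = n$ and $i = n-1$ agree, which forces $p \equiv \pm1 \bmod 2^{n+2}$. As this holds for every $p$ dividing $2c+1$, we get $2c+1 \equiv \pm1 \bmod 2^{n+2}$.
\end{proof}

Now let $c = -m^2$ with $m \ge 2$. Let $g$ be a monic linear factor of $f^j$, and put $w_i = g(f^{i-j}(0))$ for $i > j$. We use the usual rigid divisibility property:
\begin{equation} \label{rigid}
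\text{if } p \nmid m, \ v_p(w_i) > 0, \text{ and } i \mid n, \text{ then } v_p(w_n) = v_p(w_i).
\end{equation}
To see this, put $e = v_p(w_i)$. Then $f^i(0) \equiv 0 \bmod p^e$, and so $f^{l+i}(0) \equiv f^l(0) \bmod p^{2e}$ for all $l \ge 1$.

\begin{proposition} \label{g2}
If $m \ne 4$, then the factor $g = x+1/m$ of $f$ splits at no level.
\end{proposition}

\begin{proof}
Suppose that $g$ splits at level $n$. By \cite[Propositions 2.3 and 2.4]{D}, $g \circ f^2$ is irreducible, so $n \ge 4$ and $w_n$ is a square. Since $w_2 = (m-1)/m^2$, it follows from \eqref{rigid} that $m-1$ is a square if $n$ is even. We have
\[ m^8w_4 = (m-1)(m^6+m^3+m^2-m-1), \]
and the last factor lies strictly between $m^6$ and $(m^3+1)^2$. Hence $n \ge 5$. By Lemma \ref{cheb}, either $4 \mid m$ or $m \equiv \pm1 \bmod 32$. Let $\beta = \sqrt{1-m}/m$, a root of $g\circ f$. By Lemma \ref{norm}(2),
\begin{equation} \label{betasq}
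f^{n-2}(0)-\beta \text{ is a square in } \Q(\beta).
\end{equation}

If $m \equiv -1 \bmod 32$, then $w_n \equiv 2$ or $3 \bmod 4$, which is impossible.

If $4 \mid m$, then some prime $p \equiv 3 \bmod 4$ divides $m-1$ to an odd power. In particular $n$ is odd. The prime of $\Q(\beta)$ above $p$ is ramified and has residue field $\F_p$. Modulo this prime $f^{n-2}(0)-\beta \equiv -1$, contradicting \eqref{betasq}.

Finally let $m \equiv 1 \bmod 32$. We work in $\Qbar_2$, with $v(2) = 1$, and use the fact that $1+t$ is a square in $\Q_2(t)$ when $v(t)>2$. We have $v(\beta) \ge 5/2$ and $r \equiv -1 \bmod 64$. If $n$ is odd, then \eqref{betasq} shows that $-1$ is a square in $\Q_2(\beta)$. So for either parity of $n$, the integer $m-1$ is a square in $\Q_2$. Consequently $\Q_2(\beta) = \Q_2(i)$ and $v(\beta) \ge 3$.

Now $\beta - r \equiv 1 \bmod 8$ has a square root $\beta' \equiv 1 \bmod 4$ in $\Z_2[i]$. Let $\beta''$ be a square root of $\beta'-r$, and put $\eta = \beta''/(1+i)$. Then $\eta^2 \equiv -i \bmod 2$, so $\eta-1$ satisfies an Eisenstein polynomial over $\Z_2[i]$. The ring of integers of $\Q_2(\beta'')$ thus has basis $1,\eta$ over $\Z_2[i]$. In the square of an element of this ring, the coefficient of $\eta$ is divisible by $2$.

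On the other hand, $\beta''$ is a root of $g\circ f^3$. By Lemma \ref{norm}, the element $\beta''-r$ is a square in $\Q_2(\beta'')$ if $n = 5$, and $f^{n-4}(0)-\beta''$ is a square there if $n>5$. In both elements the coefficient of $\eta$ is $\pm(1+i)$. This is a contradiction.
\end{proof}

\begin{proposition} \label{h2}
Let $m = s^2-1$ with $s \ge 2$. If the factor $g = x+s/m$ of $f^2$ splits at level $n$, then $n = 5$.
\end{proposition}

\begin{proof}
Put $d = s^3-s-1>0$. Then $g\circ f = x^2+d/m^2$ is irreducible, so $n \ge 4$ and $w_n$ is a square. We have $m^4w_4 = sU$, where $U = m^3-s^3+2s$ is coprime to $s$. Moreover
\[ 4U = (2s^3-3s-1)^2+3s^2+2s-5 \]
lies strictly between two consecutive squares. Hence $n \ge 5$.

Lemma \ref{cheb} rules out $s \equiv 2 \bmod 4$, since in that case $m^2 \equiv 9 \bmod 32$. For all other $s$ we have $d \equiv 3 \bmod 4$, so some prime $p \equiv 3 \bmod 4$ divides $d$ to an odd power. Note that $p \nmid sm$ and $f^3(0) \equiv 0 \bmod p$. Since $w_3 = d/m^2$, property \eqref{rigid} gives $3 \nmid n$.

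Let $\beta = \sqrt{-d}/m$, a root of $g \circ f$. The field $\Q_p(\beta)$ has residue field $\F_p$, and $\beta$ reduces to $0$. If $n \equiv 1 \bmod 3$, then $f^{n-3}(0)-\beta$ reduces to the non-square $-1/m^2$, contradicting Lemma \ref{norm}(2). Suppose that $n \equiv 2 \bmod 3$ and $n \ge 8$. By Hensel's lemma, $\beta-r$ has a square root $\beta' \in \Q_p(\beta)$ that reduces to $1/m$. Then $f^{n-4}(0)-\beta'$ reduces to $-1/m^2-1/m = -s^2/m^2$, and we have the same contradiction.
\end{proof}

\begin{proof}[Proof of part {\rm (a)} of Theorem \ref{integers}]
By \cite[Theorems 1.2 and 1.3(1)]{D}, the conjecture holds when $|c| \le 10^9$, and when $c<0$ and $-c$ is not a square. So let $c = -m^2 < -10^9$; then $f = (x-1/m)(x+1/m)$. The factor $x+1/m$ never splits, by Proposition \ref{g2}.

It is shown in \cite[Section 2.1]{D} that $x-1/m$ never splits unless $m = s^2-1$. In that case it splits at level $2$, into $x \pm s/m$, and it is shown there that $x-s/m$ never splits when $s \notin\{3,5,56\}$. By Proposition \ref{h2}, if $x+s/m$ splits then $P_5(s)$ is a square, where $P_5$ belongs to family III. This polynomial is separable of degree $15$. By Baker's theorem \cite{Bak}, the integers $s$ for which $P_5(s)$ is a square form an effectively computable finite set.
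\end{proof}

\subsection{The case of $f_r^2$ irreducible}

Here we combine Theorem \ref{level} with a gap principle for an equation found in \cite{D}.

\begin{proof}[Proof of part {\rm (b)} of Theorem \ref{integers}]
Let $c$ be a counterexample with $3 \le |c| \le X$, and put $n = n(1/c) \ge 3$. Theorem \ref{level} gives $n \ll \log\log X$. It therefore suffices to show that each $n$ accounts for $O(\log\log X)$ values of $c$, uniformly in $n$.

By \cite[Theorem 1.3(1),(4)]{D}, $c$ is positive and even. By Lemma \ref{norm}(3), $f^n(0)$ is a square. Then \cite[Lemma 4.1]{D} provides integers $u,v$ with
\[ c = uv, \qquad v^N - \tfrac14 u^N = c^{2^{n-2}}G_{n-1}(1/c), \qquad N = 2^{n-1}-1 . \]
Let $\lambda = 2^{1/N}$, and let $\tau = \pm c^{-1/2}$ have the sign of $v$. Define the real number $\phi$ by $\lambda v = e^{\phi/N}/\tau$, so that $u/\lambda = e^{-\phi/N}/\tau$. The equation becomes
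\[ \sinh\phi = G_{n-1}(\tau^2)/\tau = \tau+\tau^3+O(\tau^5). \]
By induction, $|G_{n-1}(t)| \le 2|t|$ for complex $|t| \le 1/4$. So $\phi = \tau+\frac56\tau^3+\cdots$ is an odd analytic function of $\tau$ on the disc $|\tau| \le 1/4$, bounded independently of $n$. The functions
\begin{align*}
U(\tau) &= \cosh(\phi/N) = 1+\cdots, \\
W(\tau) &= N\sinh(\phi/N)-\tau = \Bigl(\frac56+\frac{1}{6N^2}\Bigr)\tau^3+\cdots
\end{align*}
are likewise uniformly bounded, and $U$ is even. In terms of them,
\begin{equation} \label{uv}
\lambda v+\frac{u}{\lambda} = \frac{2U(\tau)}{\tau}, \qquad \lambda v-\frac{u}{\lambda}-\frac2N = \frac{2W(\tau)}{N\tau}.
\end{equation}

Consider the solutions with $T^2 \le c \le T^3$. The two quantities in \eqref{uv} are $O(T^{3/2})$ and $O(T^{-2})$ respectively. For any three solutions, the integer determinant with rows $(u_i,v_i,1)$ is therefore $O(T^{-1/2})$. If $T$ exceeds an absolute constant, all these determinants vanish, and so all the points $(u,v)$ lie on one line.

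By \eqref{uv}, the corresponding values of $\tau$ are then zeros of a function $a_0U+a_1\tau+a_2W$ with $\max|a_i| = 1$. These functions are uniformly bounded, and in each of them one of the coefficients of $1,\tau,\tau^3$ has modulus at least $5/6$. By the theorems of Montel and Hurwitz, there is an absolute $\tau_0>0$ such that each has at most three zeros in $|\tau|<\tau_0$. Hence, for $T$ above an absolute constant, the interval $[T^2,T^3]$ contains at most three values of $c$. Apart from a bounded initial segment, $O(\log\log X)$ such intervals cover $[1,X]$.
\end{proof}

\section{The proof of Theorem \ref{conditional}} \label{cond}

The idea of applying a uniform height bound to points produced by the critical orbit appears in work of Hindes \cite{H1}. Here it takes the place of Theorem \ref{level}.

\begin{proof}[Proof of Theorem \ref{conditional}]
Let $r \in \Q$ with $h(r) \ge 1$. Suppose that $k_n > k_3$ for some $n$, and take $n$ minimal. Then some factor $g$ of $f^3$ splits at level $n$. The polynomial $g \circ f^3$ is separable, of degree between $8$ and $64$. By \eqref{heights}, its coefficients have logarithmic height $O(h(r))$. If $n \ge 7$, then Lemma \ref{norm}(3) gives a rational point with $U = f^{n-6}(0)$ on the curve $V^2 = g(f^3(U))$. Hypothesis \ref{mordell} and \eqref{heights} yield
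\[ 2^{n-7}(h(r)-\log2) \ll h(r). \]
So there is a constant $n_0 \ge 7$ such that
\begin{equation} \label{n0}
\text{if } h(r) \ge 1 \text{ and } k_{n_0} = k_3, \text{ then } k_n = k_3 \text{ for all } n \ge 3.
\end{equation}
By \eqref{n0} and Propositions \ref{third} and \ref{small}, only finitely many exceptional $r$ are such that $f^3$ has no rational root. If $r = 1/c$ and $f^3$ has a rational root, then the number $s$ in \eqref{Eparam} is an integer. The integral points of $E$ are listed in \cite[Section 2.1]{D}, and they lead only to values in \eqref{five}. This proves the last assertion of the theorem.

Next suppose that $f^3(\gamma) = 0$ with $\gamma \in \Q$. For $n \ge 3$ we have
\begin{equation} \label{four}
f^n = \bigl(f^{n-1}+f^2(\gamma)\bigr)\bigl(f^{n-2}+f(\gamma)\bigr)\bigl(f^{n-3}+\gamma\bigr)\bigl(f^{n-3}-\gamma\bigr).
\end{equation}
We show that, for all but finitely many pairs $(r,\gamma)$, these four factors are irreducible for all $n \le n_0$. Let $\beta$ be one of $-f^2(\gamma)$, $-f(\gamma)$, $\pm\gamma$; it is a root of $f^j$ with $j = 1$, $2$, $3$ respectively. By Lemma \ref{norm}(3), it suffices to show that for each $l \ge 1$ the number $\pm(f^l(0)-\beta)$ is a square for only finitely many pairs. By \eqref{Eparam}, the curve $f_r^3(\gamma) = 0$ has genus one. A ramified double cover of it has genus at least two. So by Faltings' theorem we need only find a simple zero of $f^l(0)-\beta$ on this curve.

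Choose $r_0$ for which $0$ has exact period $l+j$, and then a root $\gamma_0$ of $f_{r_0}^3$ for which $\beta = f^l(0)$. We claim that $\gamma_0$ is a simple root. Otherwise $f^i(\gamma_0) = 0$ for some $0 \le i \le 2$, which forces $3-i = l+j$ and $j \le 2$. Then $-\beta = f^{3-j}(\gamma_0) = f^l(0) = \beta$, so $f^l(0) = 0$, contrary to the choice of $r_0$. Hence $r-r_0$ is a local parameter at $(r_0,\gamma_0)$. The function $f^l(0)-\beta$ vanishes there and divides $G_{l+j}(r)$, so its zero is simple.

By \eqref{n0} and \eqref{four}, all but finitely many $r \in \Q$ have $k_n \le 4$ for all $n$. For each remaining $r \ne 0,-1$, the sequence $(k_n)$ is bounded. This follows from \cite[Theorem 1.7]{JL} if some prime divides the numerator of $r$, and from Lemma \ref{cheb} otherwise. We take $\kappa$ to be the largest of $4$ and these finitely many bounds.
\end{proof}

\begin{thebibliography}{99}

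\bibitem{Bak} A. Baker, \emph{Bounds for the solutions of the hyperelliptic equation}, Proc. Cambridge Philos. Soc. \textbf{65} (1969), 439--444.

\bibitem{Bom} E. Bombieri, \emph{On Weil's ``th\'eor\`eme de d\'ecomposition''}, Amer. J. Math. \textbf{105} (1983), 295--308.

\bibitem{CCDN} W. Castryck, R. Cluckers, P. Dittmann, and K. H. Nguyen, \emph{The dimension growth conjecture, polynomial in the degree and without logarithmic factors}, Algebra Number Theory \textbf{14} (2020), 2261--2294.

\bibitem{CCF} K. Chamberlin, E. Colbert, S. Frechette, P. Hefferman, R. Jones, and S. Orchard, \emph{Newly reducible iterates in families of quadratic polynomials}, Involve \textbf{5} (2012), 481--495.

\bibitem{D} D. DeMark, W. Hindes, R. Jones, M. Misplon, M. Stoll, and M. Stoneman, \emph{Eventually stable quadratic polynomials over $\Q$}, New York J. Math. \textbf{26} (2020), 526--561; arXiv:1902.09220.

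\bibitem{FHI} X. Faber, B. Hutz, P. Ingram, R. Jones, M. Manes, T. J. Tucker, and M. E. Zieve, \emph{Uniform bounds on pre-images under quadratic dynamical systems}, Math. Res. Lett. \textbf{16} (2009), 87--101.

\bibitem{HJM} S. Hamblen, R. Jones, and K. Madhu, \emph{The density of primes in orbits of $z^d+c$}, Int. Math. Res. Not. IMRN (2015), no. 7, 1924--1958.

\bibitem{H1} W. Hindes, \emph{The arithmetic of curves defined by iteration}, Acta Arith. \textbf{169} (2015), 1--27.

\bibitem{H2} W. Hindes, \emph{On the factorization of iterates of $x^d+c$ in large degree}, arXiv:2508.05795.

\bibitem{J1} R. Jones, \emph{The density of prime divisors in the arithmetic dynamics of quadratic polynomials}, J. Lond. Math. Soc. (2) \textbf{78} (2008), 523--544.

\bibitem{J2} R. Jones, \emph{An iterative construction of irreducible polynomials reducible modulo every prime}, J. Algebra \textbf{369} (2012), 114--128.

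\bibitem{JL} R. Jones and A. Levy, \emph{Eventually stable rational functions}, Int. J. Number Theory \textbf{13} (2017), 2299--2318.

\bibitem{Lev} A. Levin, \emph{Variations on a theme of Runge: effective determination of integral points on certain varieties}, J. Th\'eor. Nombres Bordeaux \textbf{20} (2008), 385--417.

\bibitem{McD} J. McDermott, \emph{Stable quadratic polynomials over $\Q(i)$}, arXiv:2606.25250.

\bibitem{PS} M. Paredes and R. Sasyk, \emph{Uniform bounds for the number of rational points on varieties over global fields}, Algebra Number Theory \textbf{16} (2022), 1941--2000; arXiv:2101.12174.

\bibitem{PSch} B. Poonen and E. F. Schaefer, \emph{Explicit descent for Jacobians of cyclic covers of the projective line}, J. Reine Angew. Math. \textbf{488} (1997), 141--188.

\bibitem{S1} M. Stoll, \emph{Galois groups over $\Q$ of some iterated polynomials}, Arch. Math. (Basel) \textbf{59} (1992), 239--244.

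\bibitem{S2} M. Stoll, \emph{Implementing $2$-descent for Jacobians of hyperelliptic curves}, Acta Arith. \textbf{98} (2001), 245--277.

\bibitem{TZ} T. J. Tucker and Z. Zhu, \emph{A counterexample to the eventual stability conjecture}, arXiv:2610.28688.

\bibitem{YYZ} J. Yu, X. Yuan, and S. Zhou, \emph{Quantitativity on the number of rational points in the Mordell conjecture}, arXiv:2602.01820.

\bibitem{Cub} \emph{An explicit conditional height bound for perfect cuboids}, preprint, arXiv:2612.17510.

\end{thebibliography}

\end{document}
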